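\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thm2}{Theorem}
\newtheorem{defn2}[thm2]{Definition}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\smnoind}{\smallskip\noindent}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\KH}{\mathfrak{H}}
\newcommand{\KJ}{\mathfrak{J}}
\newcommand{\KP}{\mathfrak{P}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Spectral gap and invariant states: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Spectral gap, Invariant states, Inner amenability, Property $(T)$}
\subjclass[2020]{Primary: 46L55; Secondary: 22D25, 22D55, 43A07}

\begin{abstract}
We give short proofs of the theorems of Li and Ng on invariant states of group actions on von Neumann algebras.
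Their characterization of inner amenability is obtained by multiplying almost central positive elements, without ultrapowers or Connes' spectral gap argument.
It then holds for all countable ICC groups, and we show that countability is needed.
Their characterization of property $(T)$ is obtained without ergodic theory, and holds for all discrete groups.
The underlying theorem, that spectral gap actions are standard, is derived from one operator inequality.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\Gamma$ denotes a discrete group, of any cardinality unless stated otherwise.
Given a unitary representation $\pi$ of $\Gamma$, a net of unit vectors $\xi_i$ is \emph{almost invariant} if $\|\pi_t\xi_i-\xi_i\|\to0$ for all $t\in\Gamma$.
One says that $\pi$ has a \emph{spectral gap} when no such net is orthogonal to the invariant vectors, and that $\Gamma$ has \emph{property $(T)$} when this holds for every $\pi$.

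For an ergodic measure preserving action of a countable group on a standard non-atomic probability space $X$, a spectral gap on $L^2(X)$ is equivalent to uniqueness of the invariant state on $L^\infty(X)$ (see \cite{dJR}, \cite{LR}, \cite{Sch}).
Li and Ng \cite{LN} proved three non-commutative results in this direction: a general theorem on actions, and the two characterizations announced in their abstract.
We prove all three.
Beyond textbook facts, we use only the following properties of the standard form $(N,\KH,\KJ,\KP)$ of a von Neumann algebra $N$, which are also used in \cite{LN}.
Here $\omega_\xi(x):=\langle x\xi,\xi\rangle$.

\begin{thm2}[{\cite[Lemma 2.10 and Theorem 3.2]{Haa}}]\label{thm:form}
(a) Each positive $\varphi\in N_*$ equals $\omega_\xi$ for a unique $\xi\in\KP$, and $\|\xi-\eta\|^2\leq\|\omega_\xi-\omega_\eta\|_{N_*}$ for $\xi,\eta\in\KP$.

\smnoind
(b) For each action $\alpha$ of $\Gamma$ on $N$, there is a unique unitary representation $U$ of $\Gamma$ on $\KH$ with $\alpha_t(x)=U_txU_t^*$, $U_t\KJ=\KJ U_t$ and $U_t\KP=\KP$ ($t\in\Gamma$; $x\in N$).
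\end{thm2}

\begin{defn2}[\cite{LN}]
The action $\alpha$ has a \emph{spectral gap} if $U$ has one.
It is \emph{standard} if its normal invariant states are weak-$^*$-dense in its invariant states.
\end{defn2}

\begin{thm2}\label{thm:main}
Every spectral gap action of a discrete group on a von Neumann algebra is standard.
\end{thm2}

In Section 2 we deduce this from an operator inequality (Lemma \ref{lem:ineq}), which replaces the nets of states, their convex combinations and the subnet argument of \cite{LN}.
The gain here is modest.
The original proof is already short, both proofs rest on Theorem \ref{thm:form}, and our separation argument is the dual form of Day's convexity argument \cite{Day}.
The substantial simplifications concern the two characterizations.

The first of these is treated in Section 3.
A non-trivial group is \emph{ICC} if $\{e\}$ is its only finite conjugacy class.
Such a group is \emph{inner amenable} \cite{Eff} if evaluation at $e$ is not the only conjugation invariant state on $\ell^\infty(\Gamma)$.

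\begin{thm2}\label{thm:inner}
A countable ICC group $\Gamma$ is inner amenable if and only if the group von Neumann algebra $L(\Gamma)$ has a state, other than the trace, that is invariant under conjugation by $\Gamma$.
\end{thm2}

In \cite{LN} this is shown for finitely generated groups, by passing to an ultrapower and adapting two parts of the proof of Connes' spectral gap theorem \cite[Theorem 2.1]{Con}.
The shortest proof of Connes' theorem that we know is Marrakchi's \cite{Mar}, which uses integral inequalities for spectral projections and a maximality argument.
Those results concern central sequences that are bounded in operator norm, and for an inner amenable group all such sequences may be trivial \cite{Vaes}.

Our proof needs none of these tools, and does not distinguish bounded from unbounded sequences.
The observation is that uniqueness of the invariant state makes multiplication by \emph{any} almost central sequence asymptotically isometric for $\|\cdot\|_2$.
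So one can multiply such sequences freely, and each multiplication shrinks the trace by a fixed factor.
This is modelled on the classical arguments that intersect asymptotically invariant sets and obtain a second invariant mean from small ones (see \cite{dJR}, \cite{JS}, \cite{Sch}).
Finite generation plays no role, while countability cannot be dropped (Example \ref{eg:uncountable}).

The second characterization is the subject of Section 4.

\begin{thm2}\label{thm:T}
For any discrete group $\Gamma$, the following are equivalent.
\begin{enumerate}
\item $\Gamma$ has property $(T)$.
\item Every action of $\Gamma$ on a von Neumann algebra is standard.
\item Every such action with exactly one normal invariant state has exactly one invariant state.
\item Every such action with an invariant state has a normal invariant state.
\item Statement (4) holds for actions on $\CL(K)$, for all Hilbert spaces $K$.
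\end{enumerate}
\end{thm2}

Li and Ng prove this for countable groups.
They quote Schmidt's ergodic theoretic characterization of property $(T)$ \cite[Theorem 2.5]{Sch} for $(3)\Rightarrow(1)$, and a theorem of Bekka and Valette \cite{BV} for $(5)\Rightarrow(1)$; see \cite{DSV} for a quantum group version.
Schmidt's theorem is unnecessary, because $(3)\Rightarrow(4)$ follows by adding a summand $\BC$.
We prove $(5)\Rightarrow(1)$ in full, with no tensor products or standard forms.
The positive definite functions used for this are not new.
For finitely generated groups they come from the construction of Guichardet \cite{Gui} and Akemann and Walter \cite{AW}, exponentiated as in known proofs of the Bekka--Valette theorem (see \cite[Theorem 2.12.9]{BHV}, \cite{Jol}).
For other groups they come from Kazhdan's proof that property $(T)$ implies finite generation (see \cite[Section 1.3]{BHV}).

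Finally, we fix some notation.
We write $\CL(K)$ for the bounded operators on $K$, $\chi_E$ for the indicator function of $E$, and $a=a_+-a_-$ for the decomposition of a self-adjoint operator into positive and negative parts.
The self-adjoint part of $N$ is $N_{\rm sa}$.
We often use the fact that, for an almost invariant net $\xi_i$ of a representation $\pi$ on $K$, every weak-$^*$-cluster point of the $\omega_{\xi_i}$ is an $\Ad\pi$-invariant state on $\CL(K)$.

\section{Spectral Gap and an Operator Inequality (Theorem \ref{thm:main})}

Let $\alpha$ and $U$ be as in Theorem \ref{thm:form}, and let $p$ be the projection onto the $U$-invariant vectors.
If $\varphi=\omega_\xi$ with $\xi\in\KP$, then $U_t^*\xi\in\KP$ represents $\varphi\circ\alpha_t$, so
\begin{equation}\label{eq:PS}
\|U_t\xi-\xi\|^2\ \leq\ \|\varphi\circ\alpha_t-\varphi\|\qquad(t\in\Gamma).
\end{equation}
If $\alpha$ has a spectral gap, there are a finite set $F\subseteq\Gamma$ and $C>0$ with
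\begin{equation}\label{eq:gap}
\|\xi-p\xi\|^2\ \leq\ C\sum_{t\in F}\|U_t\xi-\xi\|^2\qquad(\xi\in\KH).
\end{equation}
Otherwise, choosing a counterexample $\xi$ for each pair $(F,C)$ and normalizing $\xi-p\xi$ would give an almost invariant net in $(1-p)\KH$.

\begin{lem}\label{lem:ineq}
Assume \eqref{eq:gap}.
Let $x\in N_{\rm sa}$ satisfy $\varphi(x)\leq0$ for all normal invariant states $\varphi$.
Then there are $y_t\in N_{\rm sa}$ with $\|y_t\|\leq R:=C\|x\|^2$ and
\begin{equation}\label{eq:ineq}
x\ \leq\ 1+\sum_{t\in F}\big(\alpha_t(y_t)-y_t\big).
\end{equation}
\end{lem}
\begin{proof}
The possible right hand sides of \eqref{eq:ineq} form a weak-$^*$-compact convex set $Z$, so $Z-N_+$ is weak-$^*$-closed and convex.
If it does not contain $x$, some hermitian $\varphi\in N_*$ satisfies $\varphi(x)>\sup\varphi(Z-N_+)$.
This forces $\varphi$ to be positive and non-zero, so we may take $\varphi=\omega_\xi$ for a unit vector $\xi\in\KP$.
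The functional $\omega_{p\xi}$ is positive, normal and invariant, whence $\omega_{p\xi}(x)\leq0$.
By \eqref{eq:gap} and \eqref{eq:PS},
\begin{align*}
\varphi(x)\ &\leq\ \omega_\xi(x)-\omega_{p\xi}(x)\ \leq\ 2\|x\|\,\|\xi-p\xi\|\ \leq\ 1+\|x\|^2\|\xi-p\xi\|^2\\
&\leq\ 1+R\sum_{t\in F}\|\varphi\circ\alpha_t-\varphi\|\ =\ \sup\varphi(Z),
\end{align*}
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that an invariant state $m$ lies outside the weak-$^*$-closure of the convex set of normal invariant states.
Separation gives $x$ as in Lemma \ref{lem:ineq} with $m(x)=2$ (if that set is empty, take $x=2$).
Applying $m$ to \eqref{eq:ineq} gives $2\leq1$.
\end{proof}

\begin{rem}
The supplementary assertions of \cite[Theorems 2.2 and 4.1]{LN} also follow.
With $\Delta:=\sum_{t\in F}(1-U_t)^*(1-U_t)$, we have $\Delta p=0$, and \eqref{eq:gap} reads $1-p\leq C\Delta$.
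Thus a spectral gap gives $p=(1-C\Delta)_+\in C^*(U)$.
It also gives $\psi(p)=1$ for each positive functional $\psi$ on $\CL(\KH)$ with $\psi(U_t)=1$ for all $t$.
Without a spectral gap, an almost invariant net in $(1-p)\KH$ yields such a $\psi$ with $\psi(p)=0$.
In particular, condition (T2) of \cite{LN} says that all actions have a spectral gap, and so lies between (1) and (2) of Theorem \ref{thm:T}.
\end{rem}

\section{Almost Central Products and Inner Amenability (Theorem \ref{thm:inner})}

In this section $\Gamma$ is an ICC group.
Let $\lambda$ be its left regular representation, $A:=C^*_r(\Gamma)\subseteq L(\Gamma)$, $\tau:=\omega_{\delta_e}$ the trace on $L(\Gamma)$, and $\|x\|_2:=\|x\delta_e\|$.
Put $\gamma_t\delta_s:=\delta_{tst^{-1}}$ and $\alpha_t:=\Ad\gamma_t$, so that $\alpha_t(x)=\lambda_tx\lambda_t^*$ on $L(\Gamma)$.
Both $\ell^\infty(\Gamma)$ and $L(\Gamma)$ are in standard form on $\ell^2(\Gamma)$, and in both cases $U=\gamma$.
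By the ICC condition, the $\gamma$-invariant vectors are the multiples of $\delta_e$.

The first lemma is known (\cite{Eff}, \cite{LN}).

\begin{lem}\label{lem:easy}
$\Gamma$ is not inner amenable if and only if $\gamma$ has a spectral gap.
In that case $\tau$ is the only invariant state on $L(\Gamma)$.
\end{lem}
\begin{proof}
By \eqref{eq:PS}, the only normal invariant state on either algebra is $\omega_{\delta_e}$.
If $\gamma$ has a spectral gap, it is the only invariant state, by Theorem \ref{thm:main}.
If not, an almost invariant net orthogonal to $\delta_e$ yields an invariant state on $\ell^\infty(\Gamma)$ vanishing at $\chi_{\{e\}}$.
\end{proof}

Call a sequence $(x_n)$ in $A$ \emph{almost central} if $\|x_n\|_2=1$ and $\|\alpha_t(x_n)-x_n\|_2\to0$ for all $t\in\Gamma$.
No bound on $\|x_n\|$ is required.
Since the $\lambda_t$ span a norm dense subspace of $A$, such a sequence satisfies
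\begin{equation}\label{eq:comm}
\|ax_n-x_na\|_2\ \to\ 0\qquad(a\in A).
\end{equation}
The next lemma is a standard reduction to positive parts (compare \cite{Mar}).

\begin{lem}\label{lem:pos}
If $\Gamma$ is countable and inner amenable, there are an almost central sequence $(x_n)$ in $A_+$ and $\theta\in[0,1)$ with $\tau(ax_n)\to\theta\tau(a)$ for all $a\in A$.
\end{lem}
\begin{proof}
Lemma \ref{lem:easy}, countability and the density of finitely supported vectors give an almost central sequence $(y_n)$ with $\tau(y_n)=0$.
Replace $y_n$ by whichever of its real and imaginary parts has the larger $2$-norm, normalize, and change the sign if necessary.
We may thus assume that $y_n=y_n^*$ and $\|(y_n)_+\|_2\geq1/\sqrt2$.
Since $\tau(y_n)=0$, we have $\tau((y_n)_+)=\tau(|y_n|)/2\leq1/2$.

For self-adjoint $a,b$ one has $\|a_+-b_+\|_2\leq\|a-b\|_2$, by the Cauchy--Schwarz inequality and the identity
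\[
\tau\big((a-b)(a_+-b_+)\big)\ =\ \|a_+-b_+\|_2^2+\tau(a_-b_+)+\tau(b_-a_+).
\]
Hence $x_n:=(y_n)_+/\|(y_n)_+\|_2$ is almost central, and $\tau(x_n)\leq1/\sqrt2$.
Pass to a subsequence along which $x_n\delta_e$ converges weakly.
The limit is $\gamma$-invariant, so it equals $\theta\delta_e$ with $\theta=\lim\tau(x_n)\in[0,1/\sqrt2]$.
Finally, $\tau(ax_n)=\langle x_n\delta_e,a^*\delta_e\rangle\to\theta\tau(a)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:inner}]
One direction is in Lemma \ref{lem:easy}.
For the other, suppose that $\Gamma$ is inner amenable and that $\tau$ is the only invariant state on $L(\Gamma)$.
For \emph{every} almost central sequence $(z_n)$, all weak-$^*$-cluster points of the states $\omega_{z_n\delta_e}$ on $L(\Gamma)$ then equal $\tau$.
Evaluating at $a^*a$ gives
\begin{equation}\label{eq:isom}
\|az_n\|_2\ \to\ \|a\|_2\qquad(a\in L(\Gamma)).
\end{equation}

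Fix a finite set $F\subseteq\Gamma$ and $\varepsilon>0$.
We claim that $\tau$ has infimum $0$ on
\[
P\ :=\ \{a\in A_+:\ \|a\|_2=1\text{ and }\|\alpha_t(a)-a\|_2<\varepsilon\text{ for all }t\in F\}.
\]
Note that $1\in P$.
Given $a\in P$, put $b_n:=a^{1/2}x_na^{1/2}\in A_+$, with $(x_n)$ as in Lemma \ref{lem:pos}.
By \eqref{eq:comm}, $\|b_n-ax_n\|_2\to0$.
Moreover,
\[
\alpha_t(ax_n)-ax_n\ =\ (\alpha_t(a)-a)x_n+\alpha_t(a)(\alpha_t(x_n)-x_n),
\]
and the last term tends to $0$ in $2$-norm.
So \eqref{eq:isom} and Lemma \ref{lem:pos} give
\[
\|b_n\|_2\to1,\qquad
\|\alpha_t(b_n)-b_n\|_2\to\|\alpha_t(a)-a\|_2,\qquad
\tau(b_n)=\tau(ax_n)\to\theta\tau(a).
\]
Thus $b_n/\|b_n\|_2\in P$ for large $n$, and $\inf_P\tau\leq\theta\tau(a)$.
As $a\in P$ was arbitrary and $\theta<1$, the claim follows.

Letting $F$ exhaust $\Gamma$ and $\varepsilon\to0$, we obtain an almost central sequence $(a_n)_{n\geq1}$ in $A_+$ with $\tau(a_n)\leq2^{-n-1}$.
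Put $p_n:=\chi_{(1,\infty)}(a_n)$ and $q:=1-\bigvee_np_n\in L(\Gamma)$.
Since $p_n\leq a_n$, we have $\tau(q)\geq1-\sum_n\tau(p_n)\geq1/2$.
However,
\[
\|qa_n\|_2^2\ =\ \tau(a_nqa_n)\ \leq\ \tau\big(a_n^2(1-p_n)\big)\ \leq\ \tau(a_n)\ \to\ 0,
\]
which contradicts \eqref{eq:isom}.
\end{proof}

The following example, which is not needed elsewhere, shows that Theorem \ref{thm:inner} fails for uncountable groups.
It uses Powers' averaging argument \cite{Pow}.

\begin{eg}\label{eg:uncountable}
Define countable groups $\Gamma_i$, for countable ordinals $i$, by
\[
\Gamma_0:=\{e\},\qquad \Gamma_{i+1}:=(\Gamma_i\times\langle c_i\rangle)*\langle s_i\rangle,
\]
where $c_i$ and $s_i$ have infinite order, and by taking unions at limit ordinals.
Let $\Gamma:=\bigcup_i\Gamma_i$.
Conjugation by powers of the $s_i$ shows that $\Gamma$ is ICC.
The net $(\delta_{c_i})$ is almost $\gamma$-invariant, so $\Gamma$ is inner amenable.

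Let $x\in L(\Gamma)$ with $\tau(x)=0$.
The support of $x\delta_e$ is countable, so $x\in L(\Gamma_i)$ for some $i$.
Represent $L(\Gamma_{i+1})$ on $\ell^2(\Gamma_{i+1})$, and let $D$ be the set of reduced words whose first letter lies in $(\Gamma_i\times\langle c_i\rangle)\setminus\{e\}$.
The projections $q_k$ onto $\ell^2(s_i^kD)$, $k\geq1$, are pairwise orthogonal.
Each $g\in\Gamma_i\setminus\{e\}$ maps $\Gamma_{i+1}\setminus D$ into $D$, so $x_k:=\alpha_{s_i^k}(x)$ satisfies $(1-q_k)x_k(1-q_k)=0$.
Therefore
\[
\Big\|\sum_{k=1}^nx_k\Big\|\ \leq\ \Big\|\sum_{k=1}^nq_kx_k\Big\|+\Big\|\sum_{k=1}^n(1-q_k)x_kq_k\Big\|\ \leq\ 2\sqrt n\,\|x\|.
\]
Any invariant state $m$ thus satisfies $|m(x)|\leq2\|x\|/\sqrt n$ for all $n$.
Hence $m=\tau$.
\end{eg}

\section{Positive Definite Functions and Property $(T)$ (Theorem \ref{thm:T})}

All the actions needed for $(5)\Rightarrow(1)$ come from the following lemma.

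\begin{lem}\label{lem:pd}
Let $(f_i)$ be a net of positive definite functions on $\Gamma$ with $f_i(e)=1$ and $f_i\to1$ pointwise.
Suppose that some net $(t_j)$ in $\Gamma$ satisfies
\[
\lim_jf_i(at_jb)\ =\ 0\qquad\text{for all $i$ and all }a,b\in\Gamma.
\]
Let $(\sigma,K)$ be the direct sum of the GNS representations of the $f_i$.
Then the action $\Ad\sigma$ on $\CL(K)$ has an invariant state, but no normal one.
\end{lem}
\begin{proof}
The cyclic vectors $\eta_i$ satisfy $\|\sigma_t\eta_i-\eta_i\|^2=2-2\re f_i(t)\to0$, so an invariant state exists.
Their translates span a dense subspace of $K$, so the hypothesis gives $\sigma_{t_j}\to0$ in the weak operator topology.
For each rank one projection $q$, the projections $\sigma_{t_j}q\sigma_{t_j}^*$ then tend strongly to $0$.
A normal invariant state would therefore vanish on every such $q$, and hence on $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:T}]
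Theorem \ref{thm:main} gives $(1)\Rightarrow(2)$, while $(2)\Rightarrow(3)$ and $(4)\Rightarrow(5)$ are immediate.

\smnoind
$(3)\Rightarrow(4)$.
Suppose that an action on $N$ has no normal invariant state, and extend it to $N\oplus\BC$ trivially on the second summand.
The only normal invariant state on $N\oplus\BC$ is $(x,c)\mapsto c$.
An invariant state $m$ on $N$ would give a second invariant state $(x,c)\mapsto m(x)$, contrary to (3).

\smnoind
$(5)\Rightarrow(1)$.
Suppose that $\Gamma$ does not have property $(T)$.
It suffices to find nets as in Lemma \ref{lem:pd}.

If $\Gamma$ is not finitely generated, index both nets by the finitely generated subgroups $\Lambda$, directed by inclusion.
Take $f_\Lambda:=\chi_\Lambda$ and any $t_\Lambda\notin\Lambda$.
Then $f_\Lambda\to1$, and $f_\Lambda(at_\Sigma b)=0$ as soon as $\Sigma\supseteq\Lambda\cup\{a,b\}$.

Now let $\Gamma$ have a finite generating set $S$.
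Restricting a representation without spectral gap to the complement of its invariant vectors, we get a representation $\pi$ with an almost invariant net and no non-zero invariant vector.
For $n\geq1$, choose $\xi_n$ with $\|\xi_n\|=n$ and $\|\pi_s\xi_n-\xi_n\|\leq2^{-n}$ ($s\in S$), and put
\[
\ell(t)\ :=\ \Big(\sum_n\|\pi_t\xi_n-\xi_n\|^2\Big)^{1/2}.
\]
We have $\ell(t^{-1})=\ell(t)$ and $\ell(st)\leq\ell(s)+\ell(t)$.
Being finite on $S$, the function $\ell$ is therefore finite on $\Gamma$.

It is also unbounded.
Indeed, the closed convex hull of the orbit of $\xi_n$ lies within distance $\sup\ell$ of $\xi_n$.
Its vector of least norm is invariant, and so is $0$.
Thus $n\leq\sup\ell$ for every $n$.

For $k\geq1$, set
\[
f_k(t)\ :=\ e^{-\ell(t)^2/k}\ =\ \prod_n\Big[e^{-2n^2/k}\exp\Big(\frac2k\re\langle\pi_t\xi_n,\xi_n\rangle\Big)\Big].
\]
This is positive definite, since real parts, products, positive linear combinations and pointwise limits of positive definite functions are positive definite.
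Clearly $f_k(e)=1$ and $f_k\to1$.
Choose $t_j$ with $\ell(t_j)\to\infty$.
Then $\ell(at_jb)\geq\ell(t_j)-\ell(a)-\ell(b)\to\infty$, so $\lim_jf_k(at_jb)=0$, as required.
\end{proof}

\end{document}
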